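\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Weak Field Limit of the Nonminimally Coupled Weyl Connection Gravity to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak gravitational fields provide the first test of any alternative theory of gravity. For the nonminimally coupled Weyl connection gravity, the field of a matter source has been studied only at Newtonian order and for two ans\"atze for the Weyl vector. We remove both restrictions by mapping the model exactly onto General Relativity with an explicit effective equation of state. Outside matter the Weyl vector vanishes and no Yukawa term arises at any post-Minkowskian order. Inside matter we correct the Newtonian equations and obtain the complete first post-Newtonian metric and Weyl vector. We prove that the vacuum solutions recently used in Solar System tests of the model cannot be the field of a material body. We also find all models in which dust moves exactly as in General Relativity, and the necessary and sufficient condition for the nonminimal coupling to cancel the surface singularity of polytropic stars known from Palatini $f(R)$ gravity.
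\end{abstract}

\section{Introduction}

The unknown origin of dark matter and dark energy is a standing reason to look beyond General Relativity (GR). Any replacement must, however, reproduce the success of GR in the Solar System, and this can only be checked once the field of a material source is known beyond Newtonian order.

Among the most studied alternatives are the $f(R)$ theories \cite{fr} and their extension in which a second function of the curvature multiplies the matter Lagrangian \cite{nmc}. Gomes and Bertolami \cite{nmcweyl} formulated the latter with a Weyl connection, whose non-metricity is carried by a vector field. The metric equations are then of second order, and the vector obeys a constraint.

The Newtonian regime of this model was analysed by Gomes \cite{gomes} for two ans\"atze for the Weyl vector. The post-Minkowskian regime was left open, with the expectation that it would contain a Yukawa term and an extra force. Since then, the black hole solutions of Ref.~\cite{bh} have been compared with shadow observations \cite{shadows} and with Solar System and Galactic Centre data \cite{solar}. Linear cosmological perturbations have been worked out for minimal coupling \cite{pert}. These works do not solve for the post-Newtonian field of a material source.

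The closest results come from the Palatini formalism. Harko, Koivisto and Lobo \cite{hkl} showed that, with a nonminimal coupling, the independent connection is the Levi-Civita connection of a conformally related metric, and they derived the field equations and the extra force. Much more is known for minimal coupling. The vacuum equations are generically Einstein's \cite{ffv}, and the modification of gravity can be moved into the matter sector \cite{flanagan,afonso}, an idea that we borrow. Toniato, Rodrigues and Wojnar \cite{trw} obtained the first post-Newtonian limit. Barausse, Sotiriou and Miller \cite{bsm} found that polytropes with adiabatic index $3/2<\Gamma<2$ generically have a curvature singularity at their surface.

The aim of this work is to obtain the weak field limit with both free functions present, with no ansatz and to all orders. The exact results are derived in Section~\ref{sec:model}, and are expanded in Sections~\ref{sec:newton} and~\ref{sec:pn}. The leading corrections to GR depend on two constants, $Z$ and $K$, which are proportional for minimal coupling but independent here. Section~\ref{sec:cases} shows what can be achieved by setting either one to zero.

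\section{The Geometry of the Weyl Connection}

We use the signature $(-,+,+,+)$ and set $c=1$. The Weyl connection is the torsion-free connection with $D_\lambda g_{\mu\nu}=A_\lambda g_{\mu\nu}$. Its symmetrised Ricci tensor and scalar curvature are \cite{nmcweyl}
\begin{align}
\bar R_{(\mu\nu)}&=R_{\mu\nu}+\nabla_{(\mu}A_{\nu)}+\tfrac12A_\mu A_\nu+\tfrac12g_{\mu\nu}\left(\nabla_\lambda A^\lambda-A_\lambda A^\lambda\right),\\
\bar R&=R+3\nabla_\lambda A^\lambda-\tfrac32A_\lambda A^\lambda, \label{Rbar}
\end{align}
where $\nabla$, $R_{\mu\nu}$ and $R$ refer to the Levi-Civita connection of $g_{\mu\nu}$.

Suppose that $A_\mu=-\partial_\mu\ln\Theta$ for a positive function $\Theta$. Then $D_\lambda(\Theta g_{\mu\nu})=0$, so $D$ is the Levi-Civita connection of $\tilde g_{\mu\nu}=\Theta g_{\mu\nu}$. The Ricci and Einstein tensors of this metric are therefore
\begin{equation}
\tilde R_{\mu\nu}=\bar R_{(\mu\nu)},\qquad \tilde G_{\mu\nu}=\bar R_{(\mu\nu)}-\tfrac12g_{\mu\nu}\bar R. \label{Gtilde}
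\end{equation}

\section{The Nonminimally Coupled Model and its Exact Reduction}\label{sec:model}

The model is defined by
\begin{equation}
S=\int\left[f_1(\bar R)+f_2(\bar R)\mathcal L\right]\sqrt{-g}\,d^4x. \label{action}
\end{equation}
We take $f_1$ and $f_2$ to be real analytic, with no common zero, on an interval containing the values of $\bar R$. The matter Lagrangian is a scalar $\mathcal L(g^{\mu\nu},\varphi,\partial\varphi)$ built from the metric and matter fields $\varphi$, so that $T_{\mu\nu}=g_{\mu\nu}\mathcal L-2\,\partial\mathcal L/\partial g^{\mu\nu}$. With $F_i=df_i/d\bar R$ and
\begin{equation}
\Theta=F_1(\bar R)+F_2(\bar R)\mathcal L, \label{Theta}
\end{equation}
the equations for the vector and the metric are \cite{nmcweyl}
\begin{align}
\nabla_\lambda\Theta&=-A_\lambda\Theta, \label{constraint}\\
\Theta\bar R_{(\mu\nu)}-\tfrac12g_{\mu\nu}f_1&=\tfrac12f_2T_{\mu\nu}. \label{field}
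\end{align}
The trace of the latter is
\begin{equation}
\Theta\bar R-2f_1=\tfrac12f_2T. \label{trace}
\end{equation}
The matter equations follow by varying $\varphi$. Unless stated otherwise, spacetime is connected, $g_{\mu\nu}$ is $C^2$, and $A_\mu$ and $\Theta$ are $C^1$.

\subsection{The Vacuum Behaviour}\label{sec:vacuum}

Here we assume neither symmetry nor weak fields. Along any curve from $x$ to $y$, Eq.~(\ref{constraint}) integrates to
\begin{equation}
\Theta(y)=\Theta(x)\exp\left(-\int_x^yA_\mu dx^\mu\right).
\end{equation}
Hence $\Theta$ vanishes either everywhere or nowhere. By Gr\"onwall's inequality this remains true if $A_\mu$ is only locally bounded, for instance if it jumps at the surface of a body.

If $\Theta\equiv0$, Eq.~(\ref{field}) becomes $f_2T_{\mu\nu}=-f_1g_{\mu\nu}$. At a point where $T_{\mu\nu}$ is not proportional to $g_{\mu\nu}$, such as a point of a fluid with $\rho+p\neq0$, this requires $f_1=f_2=0$, which is excluded. A single such point thus implies that, on the whole spacetime,
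\begin{equation}
\Theta\neq0,\qquad A_\mu=-\partial_\mu\ln|\Theta|. \label{gradient}
\end{equation}

Consider a connected open region of this spacetime in which $\mathcal L=0$ and $T_{\mu\nu}=0$. There Eq.~(\ref{trace}) reads $\bar RF_1-2f_1=0$. Unless $f_1=\lambda\bar R^2$, the left-hand side is a nonzero analytic function and has isolated roots. By continuity $\bar R$ equals one root $R_0$ throughout the region, so $\Theta=F_1(R_0)$ is constant. Equations~(\ref{gradient}) and~(\ref{field}) then give
\begin{equation}
A_\mu=0,\qquad R_{\mu\nu}=\tfrac14R_0\,g_{\mu\nu}. \label{vacuum}
\end{equation}
If $f_1=\lambda\bar R^2$, the vacuum action is invariant under $g_{\mu\nu}\to e^{\zeta}g_{\mu\nu}$, $A_\mu\to A_\mu+\partial_\mu\zeta$. The choice $\zeta=\ln|\Theta|$ removes the vector and again leaves an Einstein metric.

Thus, \emph{if a fluid with $\rho+p\neq0$ is present anywhere, every vacuum region is an Einstein space with vanishing Weyl vector. For $f_1\propto\bar R^2$ this holds up to a Weyl rescaling.}

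This bears on the two Schwarzschild-like families of Ref.~\cite{bh}, whose Weyl vector is set by a length $\omega$. Taking them as the field of the Sun, with $f_1\propto\bar R^2$ and $f_2(0)=1$, Ref.~\cite{solar} found $\omega\gtrsim10^{30}$~m and $\omega\gtrsim10^{20}$~m. Both families have $\bar R=0$ and hence $\Theta=0$. They are valid vacuum solutions, but by Eq.~(\ref{gradient}) \emph{neither can be joined to a star or a planet with a locally bounded Weyl vector}. Those bounds therefore test the two metrics, but do not constrain the field that the model predicts for the Sun.

In fact, for $f_1\propto\bar R^2$ the branch $\Theta\equiv0$ places no local restriction on the metric. Its only vacuum equation is $\bar R=0$. For $A_\mu=-2\partial_\mu\ln u$ this is the linear wave equation $6\Box u=Ru$, which has positive local solutions for every smooth metric.

\subsection{The Reduction to General Relativity}\label{sec:reduction}

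From now on we assume, as in Ref.~\cite{gomes}, that there is a Minkowski background with $f_1(0)=0$ and $F_1(0)\neq0$. Dividing the action by $F_1(0)$, we write
\begin{equation}
f_1=\bar R+\tfrac12\alpha\bar R^2+\tfrac16\alpha_2\bar R^3+\dots,\qquad
f_2=\gamma+\beta\bar R+\tfrac12\beta_2\bar R^2+\dots,
\end{equation}
where $\alpha$, $\beta$ and $\gamma>0$ are the parameters of that reference.

Given a metric $\tilde g_{\mu\nu}$ and matter fields, define at each point a function of two independent numbers $\Theta>0$ and $\chi$:
\begin{equation}
W(\Theta,\chi)=\Theta^{-2}\left[f_1(\chi)-\Theta\chi+f_2(\chi)\,\mathcal L(\Theta\tilde g^{\mu\nu},\varphi,\partial\varphi)\right]. \label{W}
\end{equation}
With $g^{\mu\nu}=\Theta\tilde g^{\mu\nu}$ we have $\Theta\,\partial_\Theta\mathcal L=2\mathcal L-T/2$, and so
\begin{equation}
\Theta^2\partial_\chi W=F_1+F_2\mathcal L-\Theta,\qquad
\Theta^3\partial_\Theta W=\Theta\chi-2f_1-\tfrac12f_2T. \label{stationary}
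\end{equation}
The stationary points of $W$ are thus the solutions of Eqs.~(\ref{Theta}) and~(\ref{trace}), with $\chi$ in place of $\bar R$.

In the absence of matter, $(\Theta,\chi)=(1,0)$ is stationary. There $W_{\Theta\Theta}=0$, $W_{\Theta\chi}=-1$ and $W_{\chi\chi}=\alpha$, so the Hessian determinant is $-1$ for every model. By the implicit function theorem there is a unique nearby stationary point whenever $\mathcal L$ and its first two $\Theta$-derivatives are small near $\Theta=1$. We call this family of stationary points the weak branch. It can be continued for as long as it stays in the domain of $W$ with nondegenerate Hessian. Every solution with sufficiently small $\bar R$ and matter density lies on it, however large the gravitational potentials may be.

We define a new matter Lagrangian by
\begin{equation}
\gamma\tilde{\mathcal L}(\tilde g^{\mu\nu},\varphi,\partial\varphi)=W\big|_{\text{weak branch}}. \label{Ltilde}
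\end{equation}
Because $W$ is stationary, first derivatives of $\tilde{\mathcal L}$ can be computed at fixed $\Theta$ and $\chi$. Using $\sqrt{-\tilde g}=\Theta^2\sqrt{-g}$, and letting $z$ stand for any component of $\varphi$ or $\partial\varphi$, we find
\begin{align}
\gamma\sqrt{-\tilde g}\,\frac{\partial\tilde{\mathcal L}}{\partial z}&=\sqrt{-g}\,f_2(\chi)\frac{\partial\mathcal L}{\partial z}, \label{matter}\\
\gamma\tilde T_{\mu\nu}=\tilde g_{\mu\nu}W-2\frac{\partial W}{\partial\tilde g^{\mu\nu}}&=\frac{f_2T_{\mu\nu}-Vg_{\mu\nu}}{\Theta},\qquad V\equiv\Theta\chi-f_1(\chi). \label{Ttilde}
\end{align}

Take a solution of the model on the weak branch, and put $\chi=\bar R$ and $\tilde g_{\mu\nu}=\Theta g_{\mu\nu}$. By Eq.~(\ref{matter}), its matter equations are the Euler--Lagrange equations of $\sqrt{-\tilde g}\,\tilde{\mathcal L}$. By Eqs.~(\ref{Gtilde}) and~(\ref{Ttilde}), its metric equations are
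\begin{equation}
\tilde G_{\mu\nu}=8\pi G\,\tilde T_{\mu\nu},\qquad G\equiv\frac{\gamma}{16\pi}. \label{einstein}
\end{equation}

Conversely, take a solution of GR with matter Lagrangian $\tilde{\mathcal L}$. Let $(\Theta,\chi)$ be the stationary point and set
\begin{equation}
g_{\mu\nu}=\Theta^{-1}\tilde g_{\mu\nu},\qquad A_\mu=-\partial_\mu\ln\Theta. \label{map}
\end{equation}
Contracting Eq.~(\ref{einstein}) with $g^{\mu\nu}$ gives $-2\Theta\bar R=f_2T-4V$, and the right-hand side equals $-2\Theta\chi$ because $\partial_\Theta W=0$. Hence $\bar R=\chi$. Then $\partial_\chi W=0$ is Eq.~(\ref{Theta}), the constraint holds by Eq.~(\ref{map}), Eq.~(\ref{einstein}) is Eq.~(\ref{field}), and Eq.~(\ref{matter}) returns the matter equations.

Thus, \emph{Eq.~(\ref{map}) is a one-to-one correspondence between the weak branch solutions of the model and the solutions of GR minimally coupled to $\tilde{\mathcal L}$.} Since $\tilde{\mathcal L}$ is an ordinary function of the same fields and first derivatives as $\mathcal L$, there is no additional field.

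\subsection{Perfect Fluids}

We adopt $\mathcal L=-\rho$, as in Ref.~\cite{gomes}. The energy density is $\rho=\rho_0[1+\Pi(\rho_0,s)]$, where $\rho_0$ is the rest mass density and $s$ the specific entropy, and the pressure is $p=\rho_0^2\,\partial\Pi/\partial\rho_0$. In terms of three comoving labels $y^I$ \cite{andersson},
\begin{equation}
\rho_0=\left[\det\left(g^{\mu\nu}\partial_\mu y^I\partial_\nu y^J\right)\right]^{1/2},\qquad s=s(y^I),
\end{equation}
so this Lagrangian has the form assumed above. If $\sigma$ is the same density computed with $\tilde g^{\mu\nu}$, then $\rho_0=\Theta^{3/2}\sigma$. Hence $W$ depends on the matter only through $\sigma$ and $s$, and $\tilde{\mathcal L}=-\tilde\rho(\sigma,s)$ again describes a perfect fluid, with the same flow lines. Its pressure $\tilde p=\sigma\,\partial_\sigma\tilde\rho-\tilde\rho$ can be computed at fixed $\Theta$ and $\chi$. This gives the exact effective equation of state in parametric form:
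\begin{equation}
\sigma=\frac{\rho_0}{\Theta^{3/2}},\qquad
\tilde\rho=\frac{f_2\rho+V}{\gamma\Theta^2},\qquad
\tilde p=\frac{f_2p-V}{\gamma\Theta^2}, \label{eos}
\end{equation}
where
\begin{equation}
\Theta=F_1(\chi)-F_2(\chi)\rho,\qquad
\Theta\chi-2f_1(\chi)+\tfrac12f_2(\chi)(\rho-3p)=0. \label{algebraic}
\end{equation}
After eliminating $\Theta$, the last equation has $\chi$-derivative $-1$ at $\chi=\rho=p=0$. Therefore $\chi$, $\Theta$, $\tilde\rho$ and $\tilde p$ are convergent power series in $\rho$ and $p$.

\section{The Newtonian Regime Without an Ansatz}\label{sec:newton}

For a source with length scale $\ell$ and velocity $\mathbf v$, we use the standard counting $G\rho\ell^2\sim v^2\sim\Pi\sim p/\rho\sim\epsilon$ and $\ell\,\partial_t\sim\epsilon^{1/2}$. The Taylor coefficients of $f_1$ and $f_2/\gamma$ are taken to be at most of order one in units of $\ell$. At leading order, Eq.~(\ref{algebraic}) and $V=(\Theta-1)\chi-\alpha\chi^2/2+\dots$ give
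\begin{equation}
\chi=\tfrac12\gamma\rho,\qquad\Theta=1+Z\rho,\qquad V=-\gamma K\rho^2,
\end{equation}
with
\begin{equation}
Z=\frac{\alpha\gamma}{2}-\beta,\qquad K=\frac{\beta}{2}-\frac{\alpha\gamma}{8}=\frac{\beta-Z}{4}.
\end{equation}
So $\tilde\rho=\rho$ and $\tilde p=p+K\rho^2$ at leading order.

The Newtonian limit of Eq.~(\ref{einstein}) is $\tilde g_{00}=-1+2U$ and $\tilde g_{ij}=(1+2U)\delta_{ij}$, with $\nabla^2U=-4\pi G\rho$. Write $g_{00}=-1-2\Phi$ and $g_{ij}=(1-2\Psi)\delta_{ij}$. For an arbitrary isolated source, Eq.~(\ref{map}) then yields
\begin{equation}
\Phi=-U-\tfrac12Z\rho,\qquad\Psi=-U+\tfrac12Z\rho,\qquad A_\mu=-Z\,\partial_\mu\rho. \label{newton}
\end{equation}
The system is closed by the continuity equation and the Euler equation of the effective fluid,
\begin{equation}
\rho\frac{d\mathbf v}{dt}=\rho\nabla U-\nabla\left(p+K\rho^2\right)
=-\rho\nabla\Phi-\nabla p-\tfrac12\beta\rho\nabla\rho. \label{euler}
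\end{equation}
The last term is the extra force, which is already present at this order.

Equation~(\ref{newton}) satisfies the intermediate relations $\nabla^2(\Phi-\Psi)=\nabla_\lambda A^\lambda$ and $\nabla^2(\Phi+\Psi)=\gamma\rho/2$ of Ref.~\cite{gomes}. The final system given there, which contains $\nabla^2\Phi=\nabla^2\rho/Z$, does not follow from these relations and should be replaced by
\begin{equation}
\nabla^2\Phi=\frac\gamma4\rho-\frac Z2\nabla^2\rho,\qquad
\nabla^2\Psi=\frac\gamma4\rho+\frac Z2\nabla^2\rho.
\end{equation}
It is also necessary to drop the ansatz $A_x=A_y=A_z$. For $Z\neq0$ it makes $\rho$ depend on position only through $x+y+z$, which excludes every bounded body.

Thus, \emph{$Z$ fixes the Weyl vector and the difference between the potentials, whereas the motion of matter depends only on $K$.} For minimal coupling $K=-Z/4$, in agreement with Ref.~\cite{trw}.

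Equation~(\ref{euler}) has the same form as in Eddington-inspired gravity, where $\nabla^2\Phi=4\pi G\rho+(\kappa_g/4)\nabla^2\rho$, with $\kappa_g=8K$. Newtonian bounds on that theory therefore carry over. For example, the solar bound $|\kappa_g|\lesssim3\times10^5\,\mathrm{m^5\,kg^{-1}\,s^{-2}}$ of Ref.~\cite{sun} becomes
\begin{equation}
\left|\frac{4\beta}{\gamma}-\alpha\right|=\frac{|\kappa_g|}{16\pi G}\lesssim9\times10^{13}\ \mathrm{m^2}.
\end{equation}

\section{The Post-Newtonian and Post-Minkowskian Regimes}\label{sec:pn}

\subsection{First Post-Newtonian Order}

We need $\Theta$ and the equation of state to one further order. The second of Eqs.~(\ref{algebraic}) gives $\chi=\frac\gamma2(\rho-3p-\frac12\beta\rho^2)+\mathcal O(\epsilon^3)$, and the first then gives
\begin{equation}
\Theta=1+Z\rho-\tfrac32\alpha\gamma p+Z_2\rho^2+\mathcal O(\epsilon^3),\qquad
Z_2=\frac{\alpha_2\gamma^2}{8}-\frac{\beta_2\gamma}{2}-\frac{\alpha\beta\gamma}{4}. \label{Theta2}
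\end{equation}

For the equation of state we put $\Theta=e^\xi$ in Eq.~(\ref{W}), so that $\gamma\tilde\rho$ is the stationary value of
\begin{equation}
e^{-\xi}\chi-e^{-2\xi}f_1(\chi)+e^{-\xi/2}f_2(\chi)\,\sigma\left[1+\Pi(e^{3\xi/2}\sigma,s)\right]=\gamma\sigma+E_2+E_3+\mathcal O(\epsilon^4).
\end{equation}
The terms of order $\epsilon^2$ and $\epsilon^3$ are
\begin{align}
E_2={}&\chi\xi-\tfrac12\alpha\chi^2+\beta\chi\sigma+\gamma\sigma\left(\Pi-\tfrac12\xi\right),\\
E_3={}&-\tfrac32\chi\xi^2+\alpha\chi^2\xi-\tfrac16\alpha_2\chi^3+\tfrac12\beta_2\chi^2\sigma+\beta\chi\sigma\left(\Pi-\tfrac12\xi\right)\nonumber\\
&+\gamma\sigma\left(\tfrac18\xi^2-\tfrac12\xi\Pi\right)+\tfrac32\gamma\xi p,
\end{align}
where, here and in the next two equations, $\Pi$ and $p$ are evaluated at $(\sigma,s)$. The function $E_2$ is stationary at $\chi=\gamma\sigma/2$, $\xi=Z\sigma$. The $\mathcal O(\epsilon^2)$ shift of this point changes the stationary value only at $\mathcal O(\epsilon^4)$, so it suffices to evaluate $E_2+E_3$ there. With $\tilde\rho=\sigma(1+\tilde\Pi)$ and $\tilde p=\sigma^2\partial_\sigma\tilde\Pi$, we obtain
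\begin{align}
\tilde\Pi&=\Pi+K\sigma+2K\sigma\Pi+\tfrac32Zp+K_2\sigma^2+\mathcal O(\epsilon^3), \label{Pi}\\
\tilde p&=p+K\sigma^2+2K\sigma(\sigma\Pi+p)+\tfrac32Z\sigma^2\partial_\sigma p+2K_2\sigma^3+\mathcal O(\sigma\epsilon^3), \label{p}
\end{align}
where
\begin{equation}
K_2=\frac{Z(2\beta-Z)}{8}+\frac{\beta_2\gamma}{8}-\frac{\alpha_2\gamma^2}{48}.
\end{equation}

The conserved density $\rho^*=\sqrt{-g}\,\rho_0u^0=\sqrt{-\tilde g}\,\sigma\tilde u^0$ is the same for both metrics, since $\tilde u^\mu=\Theta^{-1/2}u^\mu$. In coordinates harmonic for $\tilde g_{\mu\nu}$, the first post-Newtonian metric of GR is \cite[Ch.~8]{pw}
\begin{equation}
\tilde g_{00}=-1+2U-2U^2+2P+\partial_t^2X,\qquad\tilde g_{0j}=-4U_j,\qquad\tilde g_{ij}=(1+2U)\delta_{ij}.
\end{equation}
With the notation $I[q]=G\int q(t,\mathbf x')\,|\mathbf x-\mathbf x'|^{-1}d^3x'$, the potentials are $U=I[\rho^*]$, $U_j=I[\rho^*v_j]$, $X=G\int\rho^*(t,\mathbf x')\,|\mathbf x-\mathbf x'|\,d^3x'$ and
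\begin{equation}
P=I\left[\rho^*\left(\tfrac32v^2-U+\tilde\Pi\right)+3\tilde p\right]
=I\left[\rho^*\left(\tfrac32v^2-U+\Pi\right)+3p+4K\rho^{*2}\right]+\mathcal O(\epsilon^3).
\end{equation}
Inserting Eq.~(\ref{Theta2}) into Eq.~(\ref{map}), we arrive at \emph{the complete first post-Newtonian field of the model}:
\begin{align}
g_{00}={}&-1+2U-2U^2+2P+\partial_t^2X\nonumber\\
&+Z\rho(1-2U)-\tfrac32\alpha\gamma p+(Z_2-Z^2)\rho^2+\mathcal O(\epsilon^3),\\
g_{0j}={}&-4U_j+\mathcal O(\epsilon^{5/2}),\\
g_{ij}={}&(1+2U-Z\rho)\delta_{ij}+\mathcal O(\epsilon^2),\\
A_\mu={}&-\partial_\mu\left[Z\rho-\tfrac32\alpha\gamma p+\left(Z_2-\tfrac12Z^2\right)\rho^2+\mathcal O(\epsilon^3)\right].
\end{align}
Here $\sigma=\rho^*(1-\frac12v^2-3U)$ and $\rho=\sigma(1+\Pi+\frac32Z\sigma)$ to the required order. The fluid obeys the post-Newtonian Euler equations of GR with the equation of state (\ref{Pi})--(\ref{p}).

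For constant $f_2$, the term $4K\rho^{*2}$ in $P$ reproduces the Palatini potential of Ref.~\cite{trw}. There the corrections were absorbed into an effective fluid in the exterior metric and in the Newtonian Euler equation, but not in the post-Newtonian one. Equations~(\ref{Pi}) and~(\ref{p}) achieve this as well.

Outside matter, with the potentials built from $\tilde\Pi$ and $\tilde p$, the metric is that of GR. The parametrised post-Newtonian parameters are therefore $\gamma_{\rm PPN}=\beta_{\rm PPN}=1$, with the other eight equal to zero. Moreover, well separated fluid bodies in internal equilibrium obey the Einstein--Infeld--Hoffmann equations in GR for any equation of state, when spins and higher multipoles are neglected \cite[Ch.~9]{pw}. The same then holds here, with masses
\begin{equation}
M_a=\int_a\rho^*\left(1+\tfrac12\bar v^2-\tfrac12U_a+\Pi+K\rho^*\right)d^3x,
\end{equation}
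where $\bar v$ is the internal velocity and $U_a$ the body's own potential. In particular, there is no Nordtvedt effect.

\subsection{All Orders}

The correspondence (\ref{map}) is exact and $\Theta(\rho,p)$ is a convergent series. The field at any post-Newtonian or post-Minkowskian order is thus obtained by taking the GR field of the fluid (\ref{eos}) to that order and dividing by $\Theta$. No further differential equation has to be solved.

Where there is no matter, $\Theta=1$ and $\chi=0$ exactly, so $g_{\mu\nu}=\tilde g_{\mu\nu}$, $A_\mu=0$ and $f_2$ is constant. Hence \emph{the exterior field of any source on the weak branch, including its radiation, is exactly that of a source in GR. No Yukawa term and no long-range extra force appear at any order.} This answers the question left open in Ref.~\cite{gomes}.

The free functions can affect orbits and waveforms only through the internal structure of the bodies. For nonspinning compact binaries of given masses, this structure first enters in GR through tidal terms, formally at fifth post-Newtonian order \cite{blanchet}. The same is true here, provided the weak branch extends to the densities of the bodies.

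\section{Two Special Classes of Models}\label{sec:cases}

For minimal coupling, $K=0$ and $Z=0$ both mean $\alpha=0$, and every Newtonian correction then disappears. With a nonminimal coupling the two conditions select different models.

\subsection{First Class: $K=0$}

If $K=0$, dust behaves as in GR at Newtonian order. Let us ask when this holds exactly, that is, when $p=0$ implies $\tilde p=0$ at all small densities. By Eq.~(\ref{eos}) the condition is $\Theta\chi=f_1$. The second of Eqs.~(\ref{algebraic}) then gives $\rho=2f_1/f_2$, and the first becomes
\begin{equation}
\frac{F_1}{f_1}-\frac{2F_2}{f_2}=\frac1\chi.
\end{equation}
As $\rho$ varies, $\chi\simeq\gamma\rho/2$ covers an interval. Integrating, and using analyticity and $F_1(0)=1$, we get
\begin{equation}
f_1(\bar R)=\bar R\,b(\bar R)^2,\qquad b\equiv f_2/\gamma. \label{dust}
\end{equation}

Conversely, for such a model and $p=0$, the second of Eqs.~(\ref{algebraic}) factorises as
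\begin{equation}
\left(\chi b'-\tfrac12b\right)\left(2\chi b-\gamma\rho\right)=0.
\end{equation}
The first factor does not vanish near $\chi=0$. Hence $\gamma\rho=2\chi b$, which gives $\Theta=b^2$, $V=0$, $\tilde p=0$ and $\tilde\rho=\sigma$.

Thus, \emph{self-gravitating dust moves exactly as in GR if and only if Eq.~(\ref{dust}) holds.} Null geodesics are also unchanged, since the metrics are conformal. This class contains a free function, and its Weyl vector $A_\mu=-2\partial_\mu\ln b$ is in general nonzero inside matter.

\subsection{Second Class: $Z=0$}

Consider a static spherical star with $p=C\rho_0^\Gamma$, $C>0$ and $3/2<\Gamma<2$. This range includes the nonrelativistic degenerate gas, $\Gamma=5/3$. Put $N=1/(\Gamma-1)\in(1,2)$ and $\theta=\rho_0^{1/N}$, so that
\begin{equation}
p=C\theta^{N+1},\qquad\rho=\theta^N+NC\theta^{N+1}.
\end{equation}
By Eq.~(\ref{eos}), the logarithm of the effective specific enthalpy is
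\begin{equation}
w\equiv\ln\frac{\tilde\rho+\tilde p}{\sigma}=\ln\left[1+(N+1)C\theta\right]+\ln\frac{f_2}{\gamma\sqrt\Theta},
\end{equation}
and it satisfies $d\tilde p=(\tilde\rho+\tilde p)\,dw$. The last logarithm is an analytic function of $(\theta^N,\theta^{N+1})$ that vanishes at the origin. Hence $w(\theta)$ is $C^1$ for small $\theta\geq0$, with $w'(0)=(N+1)C$ and $w''=\mathcal O(\theta^{N-2})$. Its inverse $\theta(w)$ is then $C^1$, with $\theta'(0)>0$ and $\theta''=\mathcal O(w^{N-2})$.

The differences $\tilde\rho-\rho$ and $\tilde p-p$ are power series that start at second order in $(\rho,p)$. Since $2N>N+1$, it follows that $\tilde\rho\sim\theta^N$ and $\tilde p\sim C\theta^{N+1}$, and these relations may be differentiated once. At low densities $\tilde p$ is therefore a $C^1$ function of $\tilde\rho$, with positive derivative for $\tilde\rho>0$.

Write $d\tilde s^2=-e^{2\nu}dt^2+(1-2Gm/r)^{-1}dr^2+r^2d\Omega^2$. Equation~(\ref{einstein}) reduces to
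\begin{equation}
\frac{dm}{dr}=4\pi r^2\tilde\rho,\qquad
\frac{dw}{dr}=-\frac{d\nu}{dr}=-\frac{G(m+4\pi r^3\tilde p)}{r(r-2Gm)}, \label{tov}
\end{equation}
with $\tilde\rho=\tilde p=0$ for $w\leq0$. We use the following result of Ramming and Rein \cite{rr}. Let the equation of state be $C^1$, with positive derivative at positive density and finite $w$. If the density is bounded below near $w=0$ by a positive multiple of $w^n$, with $0<n<3$, then every positive central value of $w$ gives a regular solution with finite mass $M$ and finite radius $r_s>2GM$. Since $w$ decreases outwards, only densities below the central one matter. The result applies with $n=N$, so a star exists for every sufficiently small central density.

As $N>1$, both $\tilde\rho$ and $\tilde p$ are $C^1$ functions of $w$ across $w=0$. By Eq.~(\ref{tov}), $m$, $w$ and $\tilde g_{\mu\nu}$ are then $C^2$ across the surface, where $dw/dr<0$. Let $x=r_s-r\to0^+$. For some $\theta_1>0$ we have $\theta\sim\theta_1x$, $d\theta/dx\to\theta_1$ and $x\,d^2\theta/dx^2=\mathcal O(x^{N-1})\to0$. For any $q>1$ it follows that
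\begin{equation}
\frac{d^2\theta^q}{dx^2}=q(q-1)\theta_1^q\,x^{q-2}\left[1+o(1)\right]. \label{power}
\end{equation}

By Eq.~(\ref{Theta2}), $\ln\Theta=Z\theta^N+H(\theta^N,\theta^{N+1})$, where $H$ is analytic and has neither a constant term nor a term linear in its first argument. The chain rule and Eq.~(\ref{power}) give $d^2H/dx^2=\mathcal O(x^{N-1}+x^{2N-2})\to0$. So $\ln\Theta$ and its first derivative tend to zero at the surface, while
\begin{equation}
\frac{d^2\ln\Theta}{dx^2}=ZN(N-1)\theta_1^N\,x^{N-2}\left[1+o(1)\right]+o(1).
\end{equation}

If $Z=0$, then $\ln\Theta$ joins its exterior value, zero, in a $C^2$ way. Hence $g_{\mu\nu}$ is $C^2$ and $A_\mu$ is $C^1$ everywhere. If $Z\neq0$, Eq.~(\ref{Rbar}) gives
\begin{equation}
R=\chi+3\Box\ln\Theta+\tfrac32(\nabla\ln\Theta)^2\sim3ZN(N-1)\theta_1^N\left(1-\frac{2GM}{r_s}\right)x^{N-2},
\end{equation}
which diverges. This extends the singularity of Ref.~\cite{bsm} to the present model. As in the minimally coupled case, it resides in the conformal factor \cite{fatibene}; its physical relevance in that case has been debated \cite{olmo}.

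Thus, \emph{these stars have bounded curvature, and are $C^2$ solutions across their surface, if and only if $\alpha\gamma=2\beta$.} This condition leaves $K=\beta/4$ arbitrary, so the singularity is removed while the Newtonian modification of stellar structure survives. A simple example is
\begin{equation}
S=\int\left(1+\tfrac12\alpha\bar R\right)\left(\bar R+\gamma\mathcal L\right)\sqrt{-g}\,d^4x,
\end{equation}
for which $Z=0$ and $K=\alpha\gamma/8$.

\section{Conclusions}

We have shown that, on the branch connected to Minkowski spacetime, the nonminimally coupled Weyl connection gravity is equivalent to GR with a modified matter Lagrangian. For a perfect fluid the modification is the equation of state (\ref{eos}). This determines the weak field limit to all orders in terms of that of GR, and we have written it out through first post-Newtonian order.

The Weyl vector is a gradient confined to matter, there is no Yukawa term, and the post-Newtonian parameters take their GR values. The vacuum solutions used so far in Solar System tests belong to a branch that cannot contain a star. Tests of the model must therefore be sensitive to the interior of bodies, where the leading effect is the pressure $K\rho^2$. The nonminimal coupling also allows models in which dust moves exactly as in GR, and models in which polytropic stars are modified at Newtonian order but remain regular.

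The results of Sections~\ref{sec:model} and~\ref{sec:cases} are exact, while the post-Newtonian series have the same formal status as in GR. From Section~\ref{sec:reduction} onwards we assumed that $f_1$ and $f_2$ are analytic at $\bar R=0$, which excludes inverse powers of the curvature. We have not considered a kinetic term for the Weyl vector or matter coupled directly to the connection. Finally, we treated the fluid as a continuum. Since $\tilde{\mathcal L}$ is nonlinear in the density, its relation to an average over microscopic constituents requires a separate study.

\end{document}
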